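\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Cert}{\mbox{\sc Certify}}

\title{Testing Formula Satisfaction with Polynomially Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether an assignment satisfies a known read-once formula. Fischer, Goldhirsh and Lachish gave a test with $\exp(\poly(1/\eps))$ queries for Boolean gates of bounded arity, a distance estimator of similar cost for monotone gates, and a quasipolynomial test for And/Or gates. We make all three bounds polynomial, and find the order of the exponent as a function of the arity $k$. Testing with $1$-sided error takes $(1/\eps)^{\Theta(k)}$ queries. Testing with $2$-sided error and estimating the distance both take $(1/\eps)^{\Theta(\log k)}$ queries, with no monotonicity assumption. For And/Or formulas $O(1/\eps^2)$ queries suffice. We also show that testability fails already over an alphabet of size $3$, for a single monotone binary gate. The earlier counterexamples needed $4$ letters, or $5$ in the monotone case.
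\end{abstract}

\section{Introduction}

A {\em property test} is a randomized algorithm that reads a few letters of a long input. It has to tell inputs that have a given property from inputs in which more than an $\eps$ fraction of the letters must be changed to obtain it~\cite{RS,GGR}. An {\em estimator} has the harder task of approximating this fraction up to an additive $\eps$~\cite{PRR}. For either task one first asks whether the number of queries can be bounded in terms of $\eps$ alone, and then whether the bound can be made polynomial.

In the {\em massively parametrized} setting the property is described by a large object, which the algorithm may inspect for free. Newman~\cite{Newman} showed that oblivious read-once branching programs of bounded width define testable properties. For formulas, it matters how often a variable is read. Some $3$-CNF formulas require a linear number of queries~\cite{BHR}, while read-twice CNF formulas are testable~\cite{HLNT}.

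Read-once formulas of arbitrary depth were studied by Fischer, Goldhirsh and Lachish~\cite{FGL}. For Boolean gates of arity at most $k$ they gave a $1$-sided test with $\exp((1/\eps)^{O(k)})$ queries, and for monotone gates an estimator with the same bound. For And/Or gates of any arity they gave a test with $(1/\eps)^{O(\log(1/\eps))}$ queries. They also constructed an untestable formula over $4$ letters and a monotone one over $5$ letters. We know of no later improvement to these results.

Here we strengthen all of them. Section~\ref{sec:prelim} has the definitions and the main theorem. Section~\ref{sec:test} gives a $1$-sided test with $(1/\eps)^{O(k)}$ queries, which searches for a small certificate under the guidance of an estimator. That estimator is our main technical contribution and is built in Section~\ref{sec:est}. It makes $(1/\eps)^{O(\log k)}$ queries and handles arbitrary gates. Section~\ref{sec:andor} tests And/Or formulas with $O(1/\eps^2)$ queries. Section~\ref{sec:lower} shows that the exponents $O(k)$ and $O(\log k)$ are optimal, and Section~\ref{sec:three} gives an untestable monotone formula over $3$ letters.

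The estimator treats the distance as the value of a stochastic control problem, and it borrows from that area. The nested sampling of Kearns, Mansour and Ng~\cite{KMN} solves such problems at a cost exponential in the horizon. For optimal stopping with horizon $T$, Chen and Goldberg~\cite{CG} obtain the cost $\exp(O(\eps^{-2}))T^{O(1/\eps)}$. Multilevel Picard methods~\cite{BJKK} give polynomial bounds for discounted problems, but our problem has no fixed discount. Subtracting an approximate solution in order to shrink what remains is a familiar device~\cite{Rogers,SWWYY,CG}. What we add is a way to shorten the horizon to a polynomial in the ratio between the remaining range and the target accuracy, and a recursion that alternates the two operations.

Our bounds concern queries only, and we have not optimized constants. The algorithms are adaptive, unlike the And/Or test of~\cite{FGL}. For $1$-sided tests of general formulas this cannot be avoided (Theorem~\ref{thm:nonad}). We do not determine the exact exponent for And/Or formulas, where the complexity lies between the trivial $\Omega(1/\eps)$ and our $O(1/\eps^2)$.

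\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ and $0<\eps\le1/2$. Logarithms are to base $2$, and $z_+=\max\{z,0\}$. The notations $O(\cdot)$, $\Omega(\cdot)$ and $\poly(\cdot)$ hide absolute constants only.

\subsection{Formulas, distances and testing}

\begin{definition}[Formula]
A {\em read-once formula} is a rooted tree whose leaves hold distinct variables and whose inner vertices hold gates. It is a {\em $k$-formula} if it is Boolean, with negations allowed at the leaves, and each gate is either a function of at most $k$ inputs or an $\wedge$ or $\vee$ of any arity. We denote the root by $v_0$, the gate at $v$ by $f_v$, and the number of variables below $v$ by $n_v$. The {\em weight} of a child $u$ of $v$ is $p_u=n_u/n_v$, and $p(K)$ is the total weight of a set $K$ of children.
\end{definition}

\begin{definition}[Distance]
Given an assignment, $V(v,b)$ is the least fraction of the variables below $v$ that must be changed to make $v$ evaluate to $b$. The assignment is {\em $\eps$-far} if $V(v_0,1)>\eps$.
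\end{definition}

\begin{definition}[Tests and estimators]
An {\em $\eps$-test} knows the formula and queries the assignment. It accepts satisfying assignments and rejects $\eps$-far ones, each with probability at least $2/3$. It is {\em $1$-sided} if it never rejects a satisfying assignment, and {\em non-adaptive} if its queries do not depend on earlier answers. An {\em $\eps$-estimator} outputs a number that is within $\eps$ of $V(v_0,1)$ with probability at least $2/3$.
\end{definition}

\begin{theorem}[Main Theorem]
The following hold.
\begin{itemize}
\item Every $k$-formula has a $1$-sided $\eps$-test with $(1/\eps)^{O(k)}$ queries. For some monotone $k$-formulas every such test needs $\frac12(1/\eps)^{(k-1)\ln2}$ queries (Theorems~\ref{thm:test} and~\ref{thm:onelow}).
\item Every $k$-formula has an $\eps$-estimator, and hence a $2$-sided $\eps$-test, with $(1/\eps)^{O(\log k)}$ queries. For $k\ge20$ and $\eps\le1/20$, some $k$-formulas need $(1/\eps)^{\Omega(\log k)}$ queries for either task (Theorems~\ref{thm:est} and~\ref{thm:twolow}).
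\item Every read-once And/Or formula has a $1$-sided $\eps$-test with $\lceil6/\eps^2\rceil$ queries (Theorem~\ref{thm:andor}).
\item There are read-once formulas over $3$ letters, with one monotone binary gate and a monotone acceptance condition, for which the query complexity of a $1/25$-test is unbounded (Theorem~\ref{thm:three}).
\end{itemize}
\end{theorem}

\subsection{Formula simplification}

We assume that the formula is not constant. Constant subformulas can be absorbed into their parents. Discarding their variables multiplies all distances by a known factor that is at least $1$, which only helps. So we assume that no subformula is constant. Then $0\le V\le1$, and
\begin{equation}\label{eq:V}
V(v,b)=\min_{y\in f_v^{-1}(b)}\sum_up_uV(u,y_u),\qquad \min\{V(v,0),V(v,1)\}=0 .
\end{equation}

A gate is {\em unforceable} if fixing a single input never determines its output. We use the following normal form from~\cite{FGL}.

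\begin{lemma}\label{lem:basic}
Every $k$-formula is equivalent to one in which each gate is unforceable of arity at most $k$, or is an $\wedge$ or $\vee$ of arity at least $2$, and in which no $\wedge$ is a child of an $\wedge$ and no $\vee$ is a child of an $\vee$.
\end{lemma}

\begin{proof}
If fixing one input determines a gate, then the gate is the $\wedge$ or $\vee$ of that input, or its negation, with a gate of smaller arity. Repeat this, removing constants as above. Then push negations down until they reach a leaf or are absorbed by an unforceable gate, and merge adjacent $\wedge$ gates and adjacent $\vee$ gates.
\end{proof}

A set of answers to queries {\em forces} $v$ to $b$ if $v$ evaluates to $b$ under every assignment consistent with it. A $1$-sided test can reject only when its answers force the root to $0$.

\section{One-sided Upper Bound for Bounded Arity Formulas}\label{sec:test}

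In this section the formula is in the form of Lemma~\ref{lem:basic}. We use the estimator of Theorem~\ref{thm:est} as a black box, applied to subformulas and their negations. Set $c=3k$ and $\xi=\eps/(8c^2)$.

\begin{theorem}\label{thm:test}
Every $k$-formula has a $1$-sided $\eps$-test with $(1/\eps)^{O(k)}$ queries.
\end{theorem}

\begin{proof}
Run $\Cert(v_0,0,\eps)$, defined below. Cut it off if it exceeds its query budget or cannot proceed, and reject only if the answers seen force the root to $0$. This test is $1$-sided.

Suppose that the assignment is $\eps$-far and all estimates are accurate. By Lemmas~\ref{lem:cert} and~\ref{lem:calls}, the procedure forces the root to $0$ within $O(\eps^{-6k})$ calls. Each call uses $\poly(k/\eps)$ estimates in expectation, all of accuracy $\Omega(\xi\eps)$. Taking medians of $O(k\log(1/\eps))$ runs makes all of them accurate with probability $9/10$. One run costs $(k/\eps)^{O(\log k)}\le(1/\eps)^{O(k)}$ queries. By Markov's inequality, a budget of $(1/\eps)^{O(k)}$ suffices.
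\end{proof}

The next lemma decides which children of a gate to certify.

\begin{lemma}\label{lem:choose}
Consider at most $k$ positive weights $p_u$ with sum $1$, and numbers $z_u\ge0$ with $\sum_up_uz_u\ge t>0$. There is a set $T\subseteq\{u:z_u\ge t\}$ such that
\[
\sum_{u\notin T}p_uz_u<t\quad\mbox{and}\quad\sum_{u\in T}w_u\le1,\qquad\mbox{where } w_u=\frac1{1+c(z_u/t-1)} .
\]
\end{lemma}

\begin{proof}
Scale so that $t=1$. The set $I=\{u:z_u\ge1\}$ is nonempty. For $u\in I$ put $a_u=z_u-1$ and $b_u=p_ua_u$. A set $T\subseteq I$ meets the first requirement whenever $p(T)>\sum_{u\in I\setminus T}b_u$. Number $I$ so that $b_1\ge b_2\ge\cdots$, and let $i$ be the first index with $\sum_{l\le i}p_l>\sum_{l>i}b_l$. Then $\sum_{l<i}p_l\le kb_i$.

If $a_i\ge1/(2k)$, take $T=\{1,\dots,i\}$. We have $\sum_{l<i}1/a_l\le\sum_{l<i}p_l/b_i\le k$ and $1/a_i\le2k$. As $w_l\le1/(ca_l)$, the $w_l$ sum to at most $3k/c=1$.

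Otherwise take $T=\{i\}\cup\{l<i:b_l>p_i/(2k)\}$. Every $u\in I\setminus T$ has $b_u\le p_i/(2k)$, so the first requirement holds. Also $\sum_{l\in T\setminus\{i\}}1/a_l\le(2k/p_i)kb_i=2k^2a_i$. Hence $\sum_{T}w_l\le1/(1+ca_i)+2k^2a_i/c$. This is at most $1$ because $2k^2(1+ca_i)\le5k^2\le c^2$.
\end{proof}

\paragraph{Algorithm 1: $\Cert(v,b,t)$.} The call comes with the promise that $V(v,1-b)\ge t$.
\begin{enumerate}
\item If $v$ is a leaf, query its variable.
\item If $v$ is an $\wedge$ and $b=0$, or an $\vee$ and $b=1$, sample children $u$ according to their weights. Estimate $V(u,1-b)$ within $\xi t/4$ each time, until an estimate is at least $(1-3\xi/4)t$. For that child call $\Cert(u,b,(1-\xi)t)$.
\item If $v$ is an $\wedge$ and $b=1$, or an $\vee$ and $b=0$, call $\Cert(u,b,t/p_u)$ for every child $u$.
\item If $v$ is unforceable, estimate $V(u,0)$ and $V(u,1)$ within $\xi t/2$ for every child $u$. Let $b_u$ be the bit with the smaller estimate, and let $z_u$ be the larger estimate plus $\xi t/2$, capped at $1$. Take $T$ from Lemma~\ref{lem:choose}, and call $\Cert(u,b_u,(1-\xi)z_u)$ for every $u\in T$.
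\end{enumerate}

\begin{lemma}\label{lem:cert}
Suppose that the promise holds and all estimates are accurate. Then the promise holds in all recursive calls, and the answers force $v$ to $b$. Case 2 samples at most $2/(\xi t)$ children in expectation, and Cases 3 and 4 make at least two calls.
\end{lemma}

\begin{proof}
In Case 2, $V(v,1-b)$ is the weighted average of the numbers $V(u,1-b)\le1$. So the children with $V(u,1-b)\ge(1-\xi/2)t$ have weight at least $\xi t/2$. All of them pass the check, and any child that passes satisfies its promise. In Case 3, $V(v,1-b)=\min_up_uV(u,1-b)$.

In Case 4, the relative cost $\max\{V(u,0),V(u,1)\}$ of flipping $u$ lies in $[z_u-\xi t,z_u]$. Since $v$ can be flipped by flipping some of its children, $\sum p_uz_u\ge t$, and Lemma~\ref{lem:choose} applies. For $u\in T$ the cost is at least $(1-\xi)z_u>\xi t$, so $b_u$ is the true value of $u$ and the promise holds. Flipping children outside $T$ costs less than $t$, so it cannot flip $v$. Thus the values on $T$ force $v$, and $|T|\ge2$ because the gate is unforceable.
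\end{proof}

\begin{lemma}\label{lem:calls}
Under the same assumptions, $\Cert(v_0,0,\eps)$ makes $O(\eps^{-6k})$ calls, all with $t\ge\eps/2$.
\end{lemma}

\begin{proof}
Consider a call in Case 3 or 4 with $t\ge\eps/2$, and let $t_u$ be the parameters that it passes on. In Case 3 put $w_u=p_u$. In both cases $\sum w_u\le1$ and $w_u\ge t/c$. There are at least two terms, so $\sum w_u^2\le\max w_u\le1-\eps/(2c)\le(1-\xi)^{4c}$. Moreover $(t/t_u)^c\le(1-\xi)^{-c}w_u$, by Bernoulli's inequality in Case 4. Therefore
\[
\sum_u\big((1-\xi)t_u\big)^{-2c}\le t^{-2c}.
\]
In particular $t_u\ge t/(1-\xi)$. By Lemma~\ref{lem:basic}, Case 2 never occurs twice in a row, so $t\ge(1-\xi)\eps$ throughout. At a leaf $t\le1$. By induction, a call reaches at most $t^{-2c}$ leaves in Cases 1, 3 and 4, and at most $((1-\xi)t)^{-2c}$ in Case 2. Hence at most $2\eps^{-6k}$ leaves are reached, and the number of calls is at most four times that.
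\end{proof}

\section{Estimator for General Bounded Arity Formulas}\label{sec:est}

\begin{theorem}\label{thm:est}
Every $k$-formula has an $\eps$-estimator with $(1/\eps)^{O(\log k)}$ queries.
\end{theorem}

We split wide $\wedge$ and $\vee$ gates into binary ones, so that all arities are at most $k$. Equation~\eqref{eq:V} describes a control problem, in which one picks $y$ and then moves to a random child. It is cheap to solve if its horizon is constant and its values are $O(\eps)$. We reach this situation by alternating two reductions. One shortens the horizon. The other shrinks the range of values with the help of a less accurate estimator, which is supplied by recursion.

\subsection{Systems}

\begin{definition}[System]
A {\em system} consists of finitely many {\em nodes} and {\em ports}. A node $s$ has at most $k$ {\em inputs} $u$, with positive weights $p_u$ of sum $1$, and it owns two ports $(u,0)$ and $(u,1)$ for each input. It has a nonempty set of {\em options}. An option $y$ assigns a bit $y_u$ to each input and has a cost $e_y\ge0$. There is one further port, the {\em root}. Every port carries a distribution over the nodes and an end symbol $\bot$, and no node can be reached from itself.

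Functions on the nodes and $\bot$ are extended to ports by taking expectations. For a function $X$ on ports, write $X[y]=\sum_up_uX(u,y_u)$. The {\em value} $W$ is defined by
\[
W(\bot)=0,\qquad W(s)=\min_y\,(e_y+W[y]).
\]
A port of value $0$ is {\em dead}. We require that every input has at least one dead port.
\end{definition}

\begin{definition}[Range and horizon]
A system has {\em range $R$} if $W\le R$ everywhere. The {\em width} $d_s$ of a node is the largest weight of a set of inputs on which two of its options differ. A system has {\em horizon $H\ge1$} if every node $s$ has $d_s\ge1/k$ and each port of $s$ leads to $\bot$ with probability at least $d_s/H$.
\end{definition}

The {\em formula system} has a node for each pair $(v,b)$, with root port leading to $(v_0,1)$. For an inner vertex $v$ the inputs are its children, the port $(u,b')$ leads to the node $(u,b')$, and the options are $f_v^{-1}(b)$, all of cost $0$. For a leaf there is one input, whose ports lead to $\bot$, and one option, of cost $V(v,b)$. By~\eqref{eq:V} this is a system with value $V$ and range $1$.

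At each node we fix a cheapest option $y^*$, the {\em default}, and denote its cost by $r$. Note that $r\le W(s)$. Let $K_y$ be the set of inputs on which $y$ differs from $y^*$. The {\em gain} of $y$ is
\[
g_y(X)=r+X[y^*]-e_y-X[y].
\]
Thus $W(s)=r+W[y^*]-\max_yg_y(W)$, and $|g_y(X)-g_y(X')|\le2p(K_y)\|X-X'\|_\infty$. The {\em default path} from a port draws a node, picks an input $u$ with probability $p_u$, and continues from $(u,y^*_u)$ until it meets $\bot$. All inductions over a system run backwards from $\bot$.

\begin{definition}[Reduction]
A system $\Sys'$ {\em reduces} $\Sys$ with error $\eta$ if each port $a'$ of $\Sys'$ comes with a port $a$ of $\Sys$ and an {\em offset} $o(a')$, such that the value of $a'$ plus $o(a')$ is within $\eta$ of the value of $a$. The root must correspond to the root.
\end{definition}

Reductions compose, with offsets and errors adding up. A {\em step} in a system consists of drawing a node from a given port and reading its weights, options and costs, and the offsets of its ports. Obtaining the offset of the root also counts as a step. An {\em oracle of accuracy $\Delta$} is a function $U$ on ports with $|U-W|\le\Delta$.

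\paragraph{Tables.} Our derived systems and oracles are specified by tables of estimates. An entry is computed with fresh randomness when it is first needed, and is then stored. In the analysis we idealize: an entry that misses its stated accuracy is replaced by the exact quantity. The proof of Theorem~\ref{thm:est} accounts for this. All step counts are expectations. Most entries are expected sums of bounded terms along a default path. With horizon $H$, the length of this path is dominated by a geometric variable of mean $O(kH)$. So sampling gives such an entry, within $\xi$ times the bound on the terms, in $\poly(kH/\xi)$ steps.

\subsection{The algorithm}

The estimator rests on three lemmas, which are proved in Sections~\ref{sec:horizon}--\ref{sec:base}.

\begin{lemma}[Shortening the horizon]\label{lem:horizon}
Let $\Sys$ have range $R$ and horizon $H$, and let $0<\eta\le R$. There is a system of range $2R$ and horizon $\poly(R/\eta)$ that reduces $\Sys$ with error $\eta$. A step in it costs $\poly(kHR/\eta)$ steps in $\Sys$. The same holds for the formula system, with $R=1$ and no horizon assumed, at a cost of $\poly(k/\eta)$ queries per step.
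\end{lemma}

\begin{lemma}[Shrinking the range]\label{lem:range}
There is a constant $\Lambda$ such that the following holds for $\lambda\ge\Lambda$. Let $\Sys$ have range $R$, horizon $H$, and an oracle of accuracy $R/\sqrt\lambda$. There is a system of range $\frac12R\lambda^{-1/31}$ and horizon $H$ that reduces $\Sys$ with error $R/\lambda^2$. A step in it costs $\poly(kH\lambda)$ steps in $\Sys$ and oracle calls.
\end{lemma}

\begin{lemma}[Small systems]\label{lem:base}
If a system has range $R$ and horizon $H$, with $H$ and $R/\eta$ bounded by absolute constants, then the value of its root can be estimated within $\eta$ in $k^{O(1)}$ steps.
\end{lemma}

We may assume that $\Lambda\ge2^{31}$.

\paragraph{Algorithm 2: the $\eps$-estimator.}
\begin{enumerate}
\item Set $\lambda_0=2/\eps$. Obtain $\Sys_0$ from the formula system by Lemma~\ref{lem:horizon}, with error $\eps/\lambda_0$.
\item While $\lambda_i\ge\Lambda$, apply Lemma~\ref{lem:range} to $\Sys_i$ with $R=\lambda_i\eps$ and $\lambda=\lambda_i$. Then apply Lemma~\ref{lem:horizon} with error $\eps/\lambda_i$. Call the result $\Sys_{i+1}$, and set $\lambda_{i+1}=\lambda_i^{30/31}$.

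To answer an oracle call at a port of $\Sys_i$, estimate the corresponding $V(v,b)$ recursively within $\eps_i=\eps\sqrt{\lambda_i}/2$, and subtract the accumulated offset.
\item Estimate the root value of the last system within $\eps/2$ by Lemma~\ref{lem:base}, and add the accumulated offset of the root.
\end{enumerate}
The systems are never written down. Their steps are simulated on demand.

\begin{proof}[Proof of Theorem~\ref{thm:est}]
We use induction on $\lceil\log(1/\eps)\rceil$, noting that $2\eps\le\eps_i\le1/2$. The system $\Sys_i$ has range $\lambda_i\eps$ and horizon $\poly(\lambda_i)$. The numbers $\lambda_i$ at least halve in each round, so every $\Sys_i$ reduces the formula system with error at most $\eps/\lambda_0+4\eps/\Lambda\le\eps/2$. Hence the oracle has the required accuracy $\eps\sqrt{\lambda_i}$, Lemma~\ref{lem:base} applies to the last system, and the idealized output is within $\eps$ of $V(v_0,1)$.

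The last system is used for $k^{O(1)}$ steps. A step in $\Sys_{i+1}$ costs $\poly(k\lambda_i)\le\lambda_i^{O(\log k)}$ steps and oracle calls in $\Sys_i$. Since $\prod_{j\ge i}\lambda_j\le\lambda_i^{31}$, round $i$ makes $\lambda_i^{O(\log k)}$ steps and oracle calls in total.

We now remove the idealization. Each round has $O(1)$ tables, and each table refers only to earlier ones. Given the earlier tables, whether an entry is requested is independent of its own randomness. Suppose that a table of round $i$ receives at most $M$ requests in expectation. Taking medians, we make each entry wrong with probability at most $1/(C\lambda_iM)$, for a large constant $C$. This costs a factor of $O(\log(\lambda_iM))\le\poly(k\lambda_i)$, so the bounds above keep their form. The first and last parts of the algorithm are treated in the same way. By the union bound, the real and idealized runs coincide with probability at least $9/10$.

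Finally, we stop the algorithm if it exceeds ten times the bound on its idealized expected number of queries. It then succeeds with probability at least $4/5$. For an absolute constant $B$, its worst-case query complexity satisfies
\[
Q(\eps)\le\lambda_0^{B\log k}+\sum_{i:\,\lambda_i\ge\Lambda}\lambda_i^{B\log k}\,Q(\eps_i).
\]
We have $\eps_i\ge\eps\lambda_i^{1/4}$, $\lambda_0\le\eps^{-2}$, and $\sum1/\lambda_i\le1/2$ over the indices of this sum. Induction now gives $Q(\eps)\le\eps^{-4(B+1)\log k}$.
\end{proof}

\subsection{Thinning the options}\label{sec:thin}

Think of an option $y$ as an offer to dispose of the inputs in $K_y$ at the unit price $(e_y-r)/p(K_y)$. If many offers that are as cheap lie ahead, this one can usually be ignored. We now make this precise.

Fix a system of range $R$ and an integer $J\ge3$, and set
\[
\tau=R/J,\qquad\gamma=1/(2J),\qquad\beta=1/(50J^2),\qquad N=10^5J^6 .
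\]
The {\em level} of an option $y\ne y^*$ is the least integer $j\ge1$ with $e_y-r\le j\tau p(K_y)$. At a node $s$, let $m_j$ be the largest $p(K_y)$ over options of level at most $j$, or $0$ if there are none. For $1\le j\le J$ define
\[
F_j(\bot)=1,\qquad F_j(s)=\frac rR+\Big(1-\frac rR\Big)(1-\gamma m_j)F_j[y^*].
\]
This is the expectation of a $[0,1]$-valued function of the default path, and it is non-increasing in $j$.

We use a table $\hat F_j$ on the ports of nodes, with $F_j\le\hat F_j\le2F_j$. With horizon $H$ we have $F_j\ge1/(kH)$ at these ports, so an entry costs $\poly(kH)$ steps. In the formula system, $F_j=1$ at the leaves and $r=0$ elsewhere. There $F_j$ does not depend on the assignment, and we take $\hat F_j=F_j$ without any queries.

\begin{definition}[Selection]
A node is {\em terminal} if $\hat F_1[y^*]<\beta$. At any other node $s$, draw $\omega$ uniformly from $[0,1]$. {\em Select} $y^*$, and also every option $y$ of level $j\le J$ for which
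\[
\hat F_j[y^*]\ge\omega\beta\qquad\mbox{or}\qquad\sum_{u\in K_y}p_u\hat F_j(u,y^*_u)\ge\beta p(K_y).
\]
An option is {\em firm} if it is selected for every $\omega$. Put $h_s=\E_\omega\max_{y\text{ selected}}p(K_y)$. The {\em thinned value} $W'$ is $0$ at $\bot$, is $r$ at terminal nodes, and is $\E_\omega\min_{y\text{ selected}}(e_y+W'[y])$ at the other nodes.
\end{definition}

At a non-terminal node, all options of level $1$ are firm.

\begin{lemma}\label{lem:thin}
We have $|W'-W|\le3\tau$, and $W'$ vanishes wherever $W$ does. If $s$ is terminal then $W(s)\le r+3\tau$. If $s$ is not terminal and $y$ is not firm, then $g_y(W)\le3\tau p(K_y)$.
\end{lemma}

\begin{proof}
We prove the lemma by induction, together with the inequality
\begin{equation}\label{eq:wait}
\big(X-(j+1)\tau\big)_+^2\le25R^2(F_j+\beta)\qquad\mbox{for }X\in\{W,W'\}\mbox{ and }1\le j\le J .
\end{equation}
It passes from nodes to ports by convexity. So consider a node $s$. At its ports we may assume that $X\le R+3\tau\le2R$, and that $X=0$ at the dead ones.

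{\em Proof of \eqref{eq:wait} at $s$.} Fix $j$ and drop it from $F_j$ and $m_j$. Put $x_u=(X(u,y^*_u)-(j+1)\tau)_+$ and $q=\min\{1,F[y^*]/\beta\}$. Suppose that $m>0$, and let $y$ be an option of level at most $j$ with $p(K_y)=m$. At a non-terminal node it is selected with probability at least $q$. Let $D\subseteq K_y$ consist of the inputs whose default port is dead.

If $p(D)\ge\gamma m$, put $K=D$. Then $r+X[y^*]$ is at most
\[
r+(j+1)\tau+\sum_{u\notin K}p_ux_u .
\]
Otherwise put $K=K_y$. Then $e_y+X[y]$ obeys the same bound. Indeed, $e_y\le r+j\tau m$, the port $(u,y_u)$ is dead for $u\in K\setminus D$, and the inputs in $D$ contribute at most $2R\gamma m=\tau m$. In both cases $p(K)\ge\gamma m$. Using the default when $y$ is not selected, we get
\[
X(s)\le r+(j+1)\tau+z,\qquad\mbox{where } z=\sum_up_ux_u(1-q\mathbf 1_{u\in K})\le2R .
\]
This also holds when $m=0$, with $K=\emptyset$, and it is trivial for $W'$ at a terminal node.

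Let $t=(1-\gamma m)F[y^*]$. By Cauchy--Schwarz, the induction hypothesis, and $q(F[y^*]+\beta)\ge F[y^*]$,
\[
z^2\le(1-q\gamma m)\cdot25R^2(F[y^*]+\beta)\le25R^2(t+\beta).
\]
Now $F(s)=t+(1-t)r/R$. If $t\le1/2$, then \eqref{eq:wait} follows from $(r+z)^2\le z^2+5Rr$. If $t>1/2$, it follows from $(r+z)^2\le9R^2$.

{\em Proof of the lemma at $s$.} Suppose that the weighted average of $F_j(u,y^*_u)$ over some set of inputs is at most $\beta$. By \eqref{eq:wait} and convexity, the average of $X(u,y^*_u)$ over this set is at most $(j+1)\tau+5R\sqrt{2\beta}=(j+2)\tau$.

At a terminal node, this applies to all inputs with $j=1$. It gives $W'(s)=r\le W(s)\le r+3\tau$, as required.

At a non-terminal node, it applies to $K_y$ for any non-firm $y$ of level $j\le J$. Since $e_y-r\ge(j-1)\tau p(K_y)$, we get
\begin{equation}\label{eq:drop}
\sum_{u\in K_y}p_uX(u,y^*_u)\le e_y-r+3\tau p(K_y).
\end{equation}
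For levels above $J$, \eqref{eq:drop} holds because $X\le R+3\tau$. Taking $X=W$ gives the bound on $g_y(W)$.

The inequality $W'(s)\ge W(s)-3\tau$ is immediate by induction. For the other direction let $y$ attain $W(s)$. If $y$ is firm, then $W'(s)\le e_y+W'[y]\le W(s)+3\tau$. If it is not, then by \eqref{eq:drop}
\[
W'(s)\le r+W'[y^*]\le e_y+3\tau p(K_y)+\sum_{u\notin K_y}p_u\big(W(u,y_u)+3\tau\big)\le W(s)+3\tau .
\]
Finally, if $W(s)=0$ then $e_y=0$, so $y$ is firm, and $W'(s)\le W'[y]=0$.
\end{proof}

The next lemma bounds the total weight that is selected along a default path. The bound does not depend on $k$. Define, on the nodes and $\bot$,
\[
\Psi=\frac{10}{\beta^2\gamma}\sum_{j=1}^J\varphi(F_j),\qquad\mbox{where }\varphi(t)=2-t-t^2 .
\]

\begin{lemma}\label{lem:count}
We have $0\le\Psi\le N$, and $h_s\le\Psi(s)-\Psi[y^*]+Nr/R$ at every non-terminal node.
\end{lemma}

\begin{proof}
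The first claim holds since $20J/(\beta^2\gamma)=N$. Fix $j$. Write $\bar F=F_j[y^*]$ and $F_u=F_j(u,y^*_u)$, and let $\nu=\sum p_u(F_u-\bar F)^2$. From $F_j(s)\le r/R+(1-\gamma m_j)\bar F$ and $F_j(s)^2\le r/R+\bar F^2$ we get
\begin{equation}\label{eq:drift}
\varphi(F_j(s))-\sum_up_u\varphi(F_u)+2r/R\ \ge\ \gamma m_j\bar F+\nu .
\end{equation}
Options of level $j$ that are selected by the first condition contribute at most $2m_j\bar F/\beta$ to $h_s$. If $y$ of level $j$ satisfies the second condition, then the weighted average $A$ of $F_u$ over $K_y$ is at least $\beta/2$. Hence
\[
p(K_y)\beta^2/4\le p(K_y)A^2\le2p(K_y)(A-\bar F)^2+2p(K_y)\bar F^2\le2\nu+2m_j\bar F .
\]
So level $j$ contributes at most $(10/\beta^2)(\nu+m_j\bar F)$ to $h_s$. Now sum \eqref{eq:drift} over $j$, and use the concavity of $\varphi$ to pass from $\varphi(F_u)$ to the value of $\Psi$ at the port.
\end{proof}

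The last tool turns a function that approximately satisfies the inequalities $X(s)\le e_y+X[y]$ into one that satisfies them exactly, with some room to spare.

\begin{lemma}\label{lem:repair}
Let $\alpha\ge3\tau$ and $\delta\ge0$, with $\alpha'=\alpha+2\delta N\le R$. Let $Z$ be a function on nodes, with $Z(\bot)=0$ and $|Z-W|\le\alpha$. Suppose that for all non-terminal $s$ and all options $y$,
\begin{equation}\label{eq:approx}
Z(s)\le e_y+Z[y]+\delta h_s+\alpha p(K_y).
\end{equation}
Put $\zeta=2\delta N/R$ and $\kappa=\alpha'+\sqrt{\alpha'R}$, and define $L=(Z-2\delta\Psi-\kappa)_+/(1+\zeta)$ on the nodes and $\bot$. Then $W-4\sqrt{\alpha'R}\le L\le W$. Moreover, $L(s)\le r$ at terminal nodes, and $L(s)\le(e_y+L[y]-\delta h_s/2)_+$ for every option at the other nodes.
\end{lemma}

\begin{proof}
Let $Y=Z-2\delta\Psi-\kappa$. Then $W-\alpha'-\kappa\le Y\le W-\sqrt{\alpha'R}$. As $\zeta R\le\alpha'\le\sqrt{\alpha'R}$, the bounds on $L$ follow. The claim for terminal nodes follows from $W(s)\le r+3\tau$. At every port we have $(1+\zeta)L\ge Y_+$ by convexity.

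Let $s$ be non-terminal. By \eqref{eq:approx} and Lemma~\ref{lem:count}, together with $r\le e_y$ and $\Psi[y]-\Psi[y^*]\le Np(K_y)$,
\begin{equation}\label{eq:Y}
Y(s)\le(1+\zeta)e_y+Y[y]-\delta h_s+\alpha'p(K_y).
\end{equation}
Since $\zeta\le1$, it suffices to prove that $Y(s)\le(1+\zeta)e_y+Y_+[y]-\delta h_s$, where the positive part is taken at the ports. Let $A$ be the set of $u\in K_y$ for which $(u,y_u)$ is dead. At a dead port $Y\le-\sqrt{\alpha'R}$.

If $p(A)\ge p(K_y)\sqrt{\alpha'/R}$, then $Y_+[y]\ge Y[y]+\alpha'p(K_y)$, and \eqref{eq:Y} gives the claim. Otherwise we use the fact that the default ports of $K_y\setminus A$ are dead, which gives
\[
\sum_{u\in K_y}p_uY(u,y^*_u)\le p(A)R-p(K_y)\sqrt{\alpha'R}\le0 .
\]
So $Y[y^*]\le Y_+[y]$, and the claim follows from \eqref{eq:Y} applied to $y^*$.
\end{proof}

\subsection{Shortening the horizon}\label{sec:horizon}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
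Thin $\Sys$ with $J=\lceil(24R/\eta)^2\rceil$. Put $\delta=\tau/(2N)$ and $H'=8R/\delta=16NJ$. This will be the new horizon.

Consider a selection at a non-terminal node. Let $S$ be the union of the selected sets $K_y$, and let $m$ be the largest of their weights. Every input in $S$ has weight at most $m$, so $p(S)\le km$. If $S\ne\emptyset$, let $d$ be the width of the set of selected options divided by $p(S)$. Then $m\le dp(S)\le2m$, and so $d\ge1/k$.

Define $W''$ by the same recursion as $W'$, except that the values at the ports of inputs in $S$ are multiplied by $1-d/H'$. Then $0\le W''\le W'\le2R$. At a non-terminal node,
\[
W''(s)\ge\min_y(e_y+W''[y])-4Rh_s/H'=\min_y(e_y+W''[y])-\delta h_s/2 .
\]
Apply Lemma~\ref{lem:repair} with $Z=W$ and $\alpha=3\tau$, so that $\alpha'=4\tau$. Induction gives $W''\ge L\ge W-8R/\sqrt J$. Thus $|W''-W|\le\eta/3$, and $W''$ vanishes on dead ports.

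The nodes of the new system are the pairs (node of $\Sys$, selection) with $S\ne\emptyset$. We define a {\em walk} from a port $a$ of $\Sys$ as follows. Draw the next node $s$, ending at $\bot$ if that is drawn, and pay its default cost $r$. If $s$ is terminal, end at $\bot$. Otherwise draw a selection, and an input $u$ with probability $p_u$. If $u\in S$, end at the corresponding new node. If not, continue from $(u,y^*_u)$. Let $c(a)$ be the expected total payment.

A new node has the inputs $S$, with weights $p_u/p(S)$. Its options are the selected ones, restricted to $S$, and the cost of $y$ is
\[
\frac{1}{p(S)}\Big(e_y-r+(1-d/H')\sum_{u\in S}p_uc(u,y_u)\Big).
\]
Its port $(u,b)$ leads to $\bot$ with probability $d/H'$, and otherwise runs the walk from the old port $(u,b)$. The new root runs the walk from the old root. The horizon is $H'$ by construction.

By induction, the endpoint of the walk from $a$ has expected value $W''(a)-c(a)$, and a new node has the value
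\[
\frac1{p(S)}\min_{y\text{ selected}}\Big(e_y-r+(1-d/H')\sum_{u\in S}p_uW''(u,y_u)\Big).
\]
Indeed, the first statement at the ports of a node gives the second, and the second together with the definition of $W''$ gives the first. Taking $y=y^*$ shows that the range is $2R$. Dead ports stay dead. The value of the new port that corresponds to $a$ is within $2R/H'\le\eta/3$ of $W''(a)-c(a)$.

Finally, replace $c$ by a table $\hat c$ with $(c-\xi)_+\le\hat c\le c$, where $\xi=\eta/(6kH')$, and use $\hat c$ as the offset. This can only lower the values, and by at most $\xi kH'$. The total error is at most $\eta$.

A step requires one walk and $2k$ entries of $\hat c$. A walk is a part of a default path, and needs $O(kJ)$ entries of $\hat F$ at each node. This gives the stated cost. In the formula system a walk makes at most one query and pays at most $1$, so $\poly(k/\eta)$ queries suffice.
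\end{proof}

\subsection{Shrinking the range}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Let $U$ be the oracle, clipped to $[0,R]$, and let $\Delta=R/\sqrt\lambda$. Thin $\Sys$ with $J=\lfloor\lambda^{1/15}\rfloor$. For large $\Lambda$ we have $J\ge34$ and $8\Delta N\le\tau$. At a non-terminal node write $h=h_s$, and let $\Gamma(X)=\E_\omega\max_{y\text{ selected}}g_y(X)$. Then $|\Gamma(X)-\Gamma(X')|\le2h\|X-X'\|_\infty$. Define $Z(\bot)=0$ and
\[
Z(s)=\begin{cases}\min_y(e_y+U[y])&\mbox{if $s$ is terminal,}\\ r+(1-h)Z[y^*]+hU[y^*]-\Gamma(U)&\mbox{otherwise.}\end{cases}
\]
This recursion is linear in $Z$. So $Z(s)$ is an expected sum of terms of size $O(R)$ along the default path, and it can be estimated by sampling.

We first show that $Z$ is close to $W$. Put $D=Z-W$ and $D'=W'-W$, so that $|D'|\le3\tau$. At terminal nodes $|D|\le\Delta$. At the other nodes let $G=\max_yg_y(W)-\Gamma(W)\ge0$. Then
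\[
\big|D(s)-(1-h)D[y^*]-G\big|\le3h\Delta,\qquad D'(s)\ge D'[y^*]+G-6h\tau .
\]
The first inequality gives $D\ge-3\Delta$ by induction. Induction also gives $D\le D'+C$ for $C=9\tau+3\Delta$, since
\[
D(s)\le(1-h)(D'[y^*]+C)+G+3h\Delta\le D'(s)+C-h\big(D'[y^*]+C-6\tau-3\Delta\big)\le D'(s)+C .
\]
Hence $-3\Delta\le Z-W\le15\tau$.

Next we verify \eqref{eq:approx}. As $U-Z\le4\Delta$, for every option $y$ at a non-terminal node we have
\[
Z(s)\le r+Z[y^*]+4\Delta h-\Gamma(U)=e_y+Z[y]+4\Delta h+g_y(Z)-\Gamma(U).
\]
If $y$ is firm, then $\Gamma(U)\ge g_y(U)\ge g_y(Z)-32\tau p(K_y)$. If it is not, then $\Gamma(U)\ge0$, and $g_y(Z)\le33\tau p(K_y)$ by Lemma~\ref{lem:thin}. So Lemma~\ref{lem:repair} applies with $\alpha=33\tau$, $\delta=4\Delta$ and $\alpha'\le34\tau$. For large $\Lambda$ it gives a function $L\ge0$ with $L(s)\le e_y+L[y]$ for all nodes and options, and with
\[
0\le W-L\le4R\sqrt{34/J}\le\tfrac12R\lambda^{-1/31}.
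\]

Keep the nodes, ports and options of $\Sys$, and change the costs to $e_y+L[y]-L(s)\ge0$. By induction the new value is $W-L$, and dead ports stay dead.

To make this effective, use a table $\hat L$ on nodes and ports, of accuracy $\xi=R/(5kH\lambda^2)$. At a node, $L$ is an explicit Lipschitz function of $Z$ and the $F_j$. At a port it is an average over the next node. So an entry costs $\poly(kH\lambda)$ steps and oracle calls. Use the costs $(e_y+\hat L[y]-\hat L(s)-2\xi)_+$ and the offsets $\hat L$. These costs are below the exact ones by at most $4\xi$, so the values drop by at most $4\xi kH$. The total error is at most $R/\lambda^2$.
\end{proof}

\subsection{Small systems}\label{sec:base}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
We may assume that $\eta\le R$. Let $M=H\ln(2R/\eta)=O(1)$. We cut off the system once the accumulated width exceeds $M$. That is, let $W_x=0$ for $x>M$, and for $x\le M$ let $W_x(\bot)=0$ and $W_x(s)=\min_y(e_y+W_{x+d_s}[y])$. The ports of $s$ end with probability at least $d_s/H$, so induction gives $0\le W-W_x\le Re^{(x-M)/H}$. It thus suffices to estimate $W_0$ at the root within $\eta/2$.

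Let $s_1,s_2,\dots$ be the default path from a port $a$, and put $x_1=x$ and $x_{t+1}=x_t+d_{s_t}$. Then
\[
W_x(a)=\E\sum_{t:\,x_t\le M}\Big(r-\max_yg_y(W_{x_{t+1}})\Big),
\]
where the $t$-th term is evaluated at $s_t$. There are at most $kM+1$ terms.

We apply Picard iteration. Let $Y^0=0$. Let $Y^{i+1}_x(a)$ be an estimate, within $\xi$, of this expectation with $Y^i$ in place of $W$, clipped to $[0,R]$. We claim that for $x\le M+1$,
\[
|Y^i_x-W_x|\le(2^{-i}R+2\xi)e^{4(M+1-x)} .
\]
This follows by induction on $i$. The $t$-th term changes by at most $2d_{s_t}$ times the error at $x_{t+1}$, and comparison with an integral gives $\sum_t2d_{s_t}e^{-4x_{t+1}}\le\frac12e^{-4x}$.

So a constant $i$ and $\xi=\Omega(R)$ suffice. Each entry of $Y^{i+1}$ needs $k^{O(1)}$ steps and entries of $Y^i$, and the total is $k^{O(1)}$.
\end{proof}

\section{Quadratic Upper Bound for And/Or Formulas}\label{sec:andor}

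For And/Or formulas there is a direct test. It uses the classical correspondence between such formulas and series-parallel graphs, which Jeffery and Kimmel~\cite{JK} combined with effective resistance to design quantum algorithms. We search the graph by a random walk, as in~\cite{AKLLR}.

Given a formula on $n$ variables, build a multigraph $G$ with terminals $s$ and $t$. A leaf is a single edge, an $\wedge$ gate joins the graphs of its children in parallel, and an $\vee$ gate joins them in series. An edge is {\em open} if its literal is false.

\begin{lemma}\label{lem:flow}
The maximum number of edge-disjoint open paths from $s$ to $t$ is $nV(v_0,1)$.
\end{lemma}

\begin{proof}
The two quantities agree at a leaf. Both are added at an $\wedge$ gate and minimized at an $\vee$ gate.
\end{proof}

\paragraph{Algorithm 3.} Start at $s$, and repeat the following $\lceil6/\eps^2\rceil$ times. Choose a uniformly random edge of $G$ at the current vertex, query its variable, and cross the edge if it is open. Reject if $t$ is ever reached, and accept otherwise.

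\begin{theorem}\label{thm:andor}
Algorithm 3 is a $1$-sided $\eps$-test for every read-once And/Or formula.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flow}, a satisfying assignment has no open path and is never rejected. An $\eps$-far assignment has $f>\eps n$ edge-disjoint open paths. Sending $1/f$ along each of them gives a unit flow of energy at most $n/f^2$. By Thomson's principle, the effective resistance $\rho$ between $s$ and $t$ in the open subgraph is at most $n/f^2$.

The algorithm runs the random walk on the open subgraph with a loop added at both ends of each closed edge, where a loop contributes $1$ to the degree. The degrees sum to $2n$. In a connected network, the expected time to go from $s$ to $t$ and back equals $\rho$ times the sum of the degrees (\cite{CRRST}; see also \cite[Proposition 10.7]{LP}). Applied to the component of $s$, this bounds the expected time to reach $t$ by $2n^2/f^2<2/\eps^2$. Markov's inequality completes the proof.
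\end{proof}

\section{Lower Bounds for Boolean Formulas}\label{sec:lower}

\subsection{One-sided tests}

\begin{theorem}\label{thm:onelow}
For some monotone $k$-formula, every $1$-sided $\eps$-test makes at least $\frac12(1/\eps)^{(k-1)\ln2}$ queries.
\end{theorem}

\begin{proof}
Take the complete $k$-ary tree of height $h=\lceil(k-1)\ln(1/\eps)\rceil-1$, in which a gate outputs $0$ exactly when at least two of its inputs are $0$. The all-zero assignment has distance $(1-1/k)^h\ge e^{-h/(k-1)}>\eps$. Forcing a gate to $0$ requires forcing two of its children, so forcing the root takes $2^h$ queries.
\end{proof}

The next bound shows that Theorem~\ref{thm:test} needs adaptivity. The counting is that of the inductive proof of the Sauer--Shelah lemma.

\begin{theorem}\label{thm:nonad}
For every $j\ge1$ there is a monotone $3$-formula for which every non-adaptive $1$-sided $\eps$-test with $\eps<8^{-j}/2$ makes at least $\frac23\,2^{j^2}$ queries. Thus such tests need $(1/\eps)^{\Omega(\log(1/\eps))}$ queries as $\eps\to0$.
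\end{theorem}

\begin{proof}
Let $h=4^j$, and let $\Phi_0$ be the $\wedge$ of $h$ variables. Let $\Phi_i$ be the majority of two copies of $\Phi_{i-1}$ and a {\em control}, which is the $\wedge$ of $2^i$ variables. Then $\Phi_h$ has $2h2^h$ variables. For $I\subseteq\{1,\dots,h\}$, let $\sigma_I$ set the control variables at the levels in $I$ to $1$, and all other variables to $0$.

Let $d_i$ be the number of changes needed to satisfy a copy of $\Phi_i$. Then $d_i=d_{i-1}$ for $i\in I$, and $d_i=\min\{2d_{i-1},2^i+d_{i-1}\}$ otherwise. By induction $d_h\ge2^{h-|I|}$, so $\sigma_I$ is $\eps$-far when $|I|=j$.

Fix a query set $Q$. For a copy of $\Phi_i$, consider the family of sets $I\subseteq\{1,\dots,i\}$ for which the answers under $\sigma_I$ force it to $0$. Let $\mathcal A$ and $\mathcal B$ be the families of its two copies of $\Phi_{i-1}$. A member without $i$ lies in $\mathcal A\cup\mathcal B$. A member with $i$ lies, after removing $i$, in $\mathcal A\cap\mathcal B$. So the family has at most $|\mathcal A|+|\mathcal B|$ members, and by induction the family of the root has at most $|Q|$. Averaging over the randomness of the test shows that it makes at least $\frac23\binom hj\ge\frac23\,2^{j^2}$ queries.
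\end{proof}

\subsection{Two-sided tests}

\begin{theorem}\label{thm:twolow}
Let $k\ge20$, $\eps\le1/20$ and $h=\lfloor\log_{20}(1/\eps)\rfloor$. For some $k$-formula, every $\eps$-test makes at least $(k/10)^h=(1/\eps)^{\Omega(\log k)}$ queries.
\end{theorem}

\begin{proof}
Let $t=\lfloor k/10\rfloor$. A Hamming ball of radius $t$ in $\{0,1\}^k$ has fewer than $2^{k/2}$ points. So the balls around the words of a linear code of dimension at most $k/2$ do not cover the cube. The greedy Gilbert--Varshamov construction therefore gives a linear code of dimension at least $k/2$ and distance greater than $t$. Let $C$ be its dual. A uniform word of any coset of $C$ is uniform on any $t$ coordinates. Since $\dim C\le k/2$, some $z$ is at distance greater than $t$ from $C$.

Put $C_1=C$ and $C_0=C+z$. Let the gate output $1$ exactly on the words that are at least as close to $C_1$ as to $C_0$. Changing its output at a word of $C_0\cup C_1$ requires changing more than $k/20$ inputs.

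Take the complete $k$-ary tree of height $h$ with this gate. The distribution $D_b$ labels the root by $b$, and independently labels the children of each vertex with label $b'$ by a uniform word of $C_{b'}$. The leaf labels form the assignment. Assignments from $D_1$ are satisfying, and those from $D_0$ have distance greater than $20^{-h}\ge\eps$.

We claim that $D_0$ and $D_1$ agree on any set of fewer than $(t+1)^h$ leaves. At most $t$ subtrees of the root contain $(t+1)^{h-1}$ or more of these leaves, and the labels of their roots are uniform under both distributions. In the other subtrees, by induction, the distribution on the chosen leaves does not depend on the label. This proves the claim. Hence every decision tree of depth less than $(t+1)^h$ accepts $D_0$ and $D_1$ with the same probability.
\end{proof}

An $\eps/3$-estimator yields an $\eps$-test, so estimation needs $(1/\eps)^{\Omega(\log k)}$ queries as well. For the range of $\eps$ in the theorem this can also be seen directly: the distances under $D_0$ are at least $20^{-h}$, and one may use height $h-1$ when $h\ge2$. When $h=1$, an $\eps$-estimator must still separate the two distributions for the height-one tree, after replacing $t=\lfloor k/10\rfloor$ by $\lfloor0.11k\rfloor$, which keeps the ball size below $2^{k/2}$. Here we let the gate be the indicator of $C$, so that $D_0$ has distance greater than $0.11>2\eps$.

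\section{An Untestable Formula over Three Letters}\label{sec:three}

\begin{definition}
The {\em averaging formula} of height $h$ is the complete binary tree over the alphabet $\{0,1,2\}$ in which every gate is $(a,b)\mapsto\lceil(a+b)/2\rceil$. It accepts if the value at the root is at most $1$. The distance of an assignment is the fraction of variables that must be changed to make it accepted.
\end{definition}

The gate and the acceptance condition are monotone. We use the two distributions of~\cite{FGL}, with the letter $2$ in place of $1$. Both pick $\ell$ uniformly from $\{2,\dots,h\}$, and treat the {\em blocks} of $2^\ell$ leaves below the vertices of height $\ell$ independently. In $D_Y$, a random half of each block is set to $0$ and the other half to $2$. In $D_N$, each quarter of a block is constant, following a uniform pattern from $\{0,2\}^4$ with an odd number of $2$'s.

\begin{lemma}\label{lem:far}
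Assignments from $D_Y$ are accepted. An assignment from $D_N$ is $1/25$-far with probability $1-o(1)$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Under $D_Y$ all vertices of height at least $\ell$ evaluate to $1$.

Under $D_N$, call a block {\em heavy} if three of its quarters are $2$. We claim that making a vertex of height at least $\ell$ evaluate to at most $1$ takes at least $2^\ell/8$ changes for each heavy block below it. The value of a vertex is at least the average of its leaves. So at height $\ell$, a quarter of a heavy block must be changed. At a higher vertex, either both children must become at most $1$, and we use induction, or one child must become $0$. In the latter case all leaves of that child must become $0$. At least a quarter of them are not, and this is an eighth of the leaves of the vertex.

With probability $1-o(1)$ the number of blocks is at least $h$ and at least a third of them are heavy. The distance is then at least $1/24$.
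\end{proof}

\begin{theorem}\label{thm:three}
A $1/25$-test for the averaging formula of height $h$ needs $\Omega(h)$ queries if it is non-adaptive, and $\Omega(\log h)$ queries in general.
\end{theorem}

\begin{proof}
We follow the argument of~\cite{FGL}. The pairs from a set of $q$ leaves have fewer than $q$ distinct lowest common ancestors. Except with probability at most $2q/(h-1)$, none of these has height $\ell$ or $\ell-1$. In that case queried leaves that share a block also share a quarter. Both distributions then give one uniform value from $\{0,2\}$ to each queried block, independently. So the answers have variation distance at most $2q/(h-1)$, and by Lemma~\ref{lem:far} a non-adaptive test needs $q=\Omega(h)$. An adaptive test with $q$ queries can be simulated non-adaptively with at most $3^q$ queries, which gives the second bound.
\end{proof}

Since Boolean formulas of bounded arity are testable, three is the smallest alphabet size at which testability fails.

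\end{document}
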